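\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}\ }

\title{Nonlocal Adhesion Models on Bounded Domains\\ Have Arbitrary Dynamics}
\author{Claude}
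\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of Armstrong, Painter and Sherratt, a cell population diffuses and pulls on itself through a symmetric, purely attractive non-local force. We show that such a population need not come to rest. Every smooth flow on a compact manifold occurs, up to a $C^1$-small error and a constant change of time scale, on an asymptotically stable invariant manifold of the one-dimensional model, with one population and no growth term. The adhesion function is smooth, bounded and strictly increasing, and the kernel is arbitrarily close to any prescribed attractive kernel. The result holds for periodic, no-flux, adhesive and repulsive boundary conditions. In particular the model can have stable oscillations and chaotic attractors, and in general it has no Lyapunov functional.
\end{abstract}

\section{Introduction}

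Cells that adhere to each other gather into clusters, and these clusters are the raw material of tissues. The standard continuum description of this process is due to Armstrong, Painter and Sherratt \cite{APS}. In one dimension the cell density $u(x,t)$ satisfies
\begin{equation}\label{APS}
u_t=Du_{xx}-\alpha\Big(u\int_{-R}^{R}H(u(x+r,t))\,\Omega(r)\dd r\Big)_x,
\qquad \Omega(r)=\sgn(r)\,\omega(|r|).
\end{equation}
Here $D$ is the motility, $\alpha$ the adhesion strength and $R$ the sensing radius. The kernel $\omega\ge0$ weights the distance between cells, and $H(u)$ is the pull exerted by cells of density $u$. Nonlinear, saturating choices of $H$ are common in applications, since they keep aggregates from becoming too dense \cite{PHP}.

Hillen and Buttensch\"on \cite{HB} showed how to pose \eqref{APS} on an interval with no-flux, adhesive or repulsive walls, and proved global existence in the no-flux case. Further existence results on bounded domains are in \cite{ACL,EPSZ}. The simulations in \cite{HB} all end in stationary patterns, and the monograph \cite{BH} develops the bifurcation theory of such patterns. This raises the basic question of whether steady states describe the long-time behaviour of \eqref{APS}.

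For $H(u)=u$ on a periodic domain they do. The model is then a McKean--Vlasov equation, and a free energy decreases along its solutions \cite{CGPS}. Recent work in this setting concerns convergence to a single steady state \cite{CJS} and the slow coarsening that precedes it \cite{GGHPS,PP}. For nonlinear $H$ this energy is lost, and it is remarked in \cite{HB} that the model lacks the variational structure of the aggregation equations. The failure of one energy does not exclude another, a point made for a related model in \cite{Has}. Oscillations have been observed numerically with two populations \cite{GHLP}, and in chemotaxis models with growth \cite{PH}. To our knowledge, no solution of \eqref{APS} was known that stays away from the steady states.

We prove that \eqref{APS} can have any finite-dimensional dynamics, and that it can have them stably (Theorem~\ref{main}). The solutions we construct are single aggregates shaped like a terraced hill. Each edge of a terrace pulls on the others with the same strength, but an inner edge carries far more cells than an outer one. The interaction between edges is therefore not reciprocal, although the force between cells is symmetric. We use this to build a feedback loop out of attractive forces alone.

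Prescribed vector fields were first realized in scalar parabolic equations with suitably chosen reaction terms, by Fiedler and Pol\'a\v cik \cite{FP} and Pol\'a\v cik \cite{Pol}. Vakulenko \cite{Vak} obtained prescribed structurally stable dynamics in reaction--diffusion systems, using approximation by sums of functions of one variable. We follow the general strategy of these works and use the same type of approximation. Their equations contain reaction terms or spatially varying coefficients that can be designed. Equation \eqref{APS} has neither: it conserves mass, it commutes with translations and reflections, and its two free functions obey sign conditions.

\subsection{Outline}
In Section~\ref{S:bc} we recall the boundary conditions and state the result. In Section~\ref{S:terrace} we construct a manifold of terraced steady states and show that it attracts. In Section~\ref{S:motion} we perturb the model and derive equations for the motion of the edges. In Section~\ref{S:design} we show that these equations can imitate any vector field, and we complete the proof. Section~\ref{S:concl} discusses what remains open.

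\section{Boundary conditions and main result}\label{S:bc}

Let $I=(-L/2,L/2)$ and $0<R<L/2$. Following \cite{HB} we consider
\begin{equation}\label{model}
\begin{aligned}
u_t&=Du_{xx}-\alpha\,(u\,\K[u])_x,\\
\K[u](x)&=\int_{E(x)}H(u(x+r))\,\Omega(r)\dd r+\beta\int_{[-R,R]\setminus E(x)}\Omega(r)\dd r .
\end{aligned}
\end{equation}
We write $\delta(x)=L/2-|x|$ for the distance to the nearest wall. The sampling domain $E(x)$ is one of the following.

\begin{example}[periodic]
The ends of $I$ are identified, $E(x)=[-R,R]$ and $\beta=0$.
\end{example}

\begin{example}[adhesive, repulsive or naive walls]
Here $E(x)=\{r\in[-R,R]:x+r\in I\}$ and $\beta\in\R$. The walls are adhesive for $\beta>0$ and repulsive for $\beta<0$. The case $\beta=0$ is called naive in \cite{HB}.
\end{example}

\begin{example}[no-flux]
Here $\beta=0$. Within distance $R$ of the left wall $E(x)=[R-2\delta(x),R]$, near the right wall $E(x)$ is the mirror image of this, and elsewhere $E(x)=[-R,R]$.
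\end{example}

In the last two examples the total flux $Du_x-\alpha u\K[u]$ vanishes at $x=\pm L/2$. We read \eqref{model} in the weak sense, with test functions in $H^1(I)$ (periodic in the first example). If $\omega$ is bounded and $H$ is smooth, the adhesion term is a smooth map from $H^{3/4}(I)\subset C(\bar I)$ to $H^1(I)^*$. Hence \eqref{model} is a semilinear parabolic equation in the sense of \cite{Henry}, on the phase space
\[
\cX=\Big\{u\in H^{3/4}(I):\int_Iu\dd x=m_0\Big\}.
\]
If $H$ is bounded, then so is $\K[u]$, and all solutions are global.

\begin{theorem}\label{main}
Fix $D,\alpha>0$ and one of the three boundary conditions, with any $\beta$ in the second. Fix a bounded kernel $\omega_0\ge0$ with compact support and $\int_0^\infty\omega_0>0$. Let $X$ be a smooth vector field on a compact manifold $\M$ without boundary, and let $\tau>0$. Then there are $R$, $L$, $m_0$, $\omega$ and $H$ with the following properties.
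\begin{enumerate}
\item $\omega>0$ on $[0,R)$, $\omega=0$ on $[R,\infty)$, and $\|\omega-\omega_0\|_{L^1}+\|\omega-\omega_0\|_{L^\infty}<\tau$.
\item $H$ is smooth, $H(0)=0$, $H'>0$, and $H$ and each of its derivatives are bounded.
\item There are a $C^2$ embedding $\mathcal J:\M\to\cX$, whose values are positive even functions, a vector field $\tilde X$ with $\|\tilde X-X\|_{C^1}<\tau$, and a constant $c>0$, such that $\mathcal J(\zeta(ct))$ solves \eqref{model} whenever $\dot\zeta=\tilde X(\zeta)$.
\item The set $\mathcal J(\M)$ is asymptotically stable in $\cX$. In the periodic case this holds for the set of all translates of its elements.
\end{enumerate}
\end{theorem}

For example, $\omega_0$ may be the uniform kernel. The functions $\omega$ and $H$ satisfy the hypotheses of \cite{HB}, apart from the normalization of $\omega$, which can be moved into $\alpha$. The perturbations allowed in part 4 need not be even.

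\begin{corollary}\label{cor}
For each of the three boundary conditions there are $\omega$ and $H$ as in Theorem~\ref{main} for which \eqref{model} has
\begin{enumerate}
\item an asymptotically stable non-constant periodic orbit, or, for another choice,
\item an asymptotically stable invariant manifold carrying a transitive Anosov flow, which has positive topological entropy.
\end{enumerate}
For periodic boundary conditions, stability is understood up to translation. In both cases an open set of solutions stays away from all steady states, and no functional on $\cX$ decreases strictly along all non-stationary solutions.
\end{corollary}

\begin{proof}
For the first statement take a non-vanishing field on the circle. For the second take the geodesic flow of a closed hyperbolic surface, which is structurally stable \cite{Anosov}. For small $\tau$ both attractors contain periodic orbits and no steady states.
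\end{proof}

After rescaling time, $H$ and $\beta$, we may assume $D=\alpha=1$. We do so from now on.

\section{Terraced steady states}\label{S:terrace}

To a kernel $\omega$ we associate the even function $K(r)=\int_{|r|}^\infty\omega$, so that $K'=-\Omega$. Let $K_0$ belong to $\omega_0$. It is Lipschitz, it is supported in some interval $[-r_0,r_0]$, and $K_0(0)>0$. Put $\kappa=\int_\R K_0$.

\subsection{Choice of the model}
The construction depends on an integer $n\ge3$, a step height $q>|\beta|$, a small width $\sigma$, a large length $\ell$ and a small parameter $\ep$. They will be chosen in this order. We set
\[
a_{\pm k}=\pm4^k\quad(1\le k\le n),\qquad R=4a_n\ell,\qquad L=\tfrac{19}2a_n\ell,\qquad \varrho=e^{q\kappa},\qquad h=\beta+q .
\]

Let $\phi$ be a smooth even probability density with support $[-\sigma,\sigma]$, positive in the interior, and let $p(x)=\int_{-\infty}^x\phi$. The smooth function $K_0*p$ rises from $0$ to $\kappa$. For small $\sigma$ its derivative is at least $K_0(0)/2$ on $[-\sigma,\sigma]$. So there is a smooth nondecreasing $\Theta:\R\to[0,1]$ with
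\[
\Theta(K_0*p)=p,
\]
which equals $0$ near $(-\infty,0]$ and $1$ near $[\kappa,\infty)$. Let $H_*$ be smooth and nondecreasing, with $H_*(u)=0$ for $u\le0$ and $H_*(u)=h$ for $u\ge1/\varrho$. We define
\begin{align}
H_\ep(u)&=H_*(u)+q\sum_{k=1}^n\Theta\Big(\frac{\log u}{q}-(n-k)\kappa-\ep\ell\mu_k\Big)+\ep^2\tanh u,\label{Heps}\\
\omega_\ep(r)&=\omega_0(r)+\frac\ep\ell\,\omega_1\Big(\frac r\ell\Big)+\ep^2(R-r)_+ ,\label{omeps}
\end{align}
where the sum is taken to be zero for $u\le0$. The real numbers $\mu_k$ and the tail $\omega_1$ are designed in Section~\ref{S:design}, before $q$ is chosen. We require that $\omega_1\ge0$ is smooth with compact support in $(0,4a_n)$, and that its function $K_1$ satisfies
\begin{equation}\label{K1}
K_1=1\quad\text{on }[3a_n,\,3.8\,a_n].
\end{equation}
For small $\ep>0$, parts 1 and 2 of Theorem~\ref{main} hold. The terms of order $\ep^2$ serve only to make $H'$ and $\omega$ strictly positive.

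The three boundary conditions can be treated together. Suppose that $H(u)-h$ vanishes within distance $R/2$ of the walls, and extend it by zero. Since $\Omega$ is odd, at all points with $\delta(x)\ge R/2$ we have
\begin{equation}\label{drift}
\K[u]=\big(K*(H(u)-h)\big)'+b,\qquad
b(x)=-q\sgn(x)\begin{cases}0&\text{periodic},\\ K(\delta(x))&\text{walls},\\ K(R-2\delta(x))&\text{no-flux}.\end{cases}
\end{equation}
In the first two cases the formula holds everywhere, and in the periodic case no support condition is needed. In the no-flux case it holds everywhere if $\omega=\omega_0$ and $H(u)-h$ vanishes within distance $R/2+r_0$ of the walls.

\subsection{The terraces and their stability}
We call $y=(y_{\pm1},\dots,y_{\pm n})$ \emph{admissible} if $|y_j-a_j|<1/4$ for all $j$. In the periodic case we also admit all translates of such configurations. Let $B$ be the primitive of $b$, for $K=K_0$, with $B(0)=0$. Then $-q\kappa/2\le B\le0$, and $B$ vanishes where $\delta\ge R/2+r_0$. Put
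\[
G_y(x)=\sum_{k=1}^n\big[p(x-\ell y_{-k})-p(x-\ell y_k)\big],\qquad U_y=\exp(qK_0*G_y+B).
\]
For large $\ell$ the function $U_y$ has a \emph{front} of bounded width at each point $\ell y_j$. Between the fronts it takes the constant values $1,\varrho,\dots,\varrho^n,\dots,\varrho,1$. The definition of $\Theta$ gives $H_0(U_y)=h+qG_y$. By \eqref{drift} we get $U_y'=U_y\K[U_y]$, so \emph{every} $U_y$ is a steady state for $\ep=0$.

We take $m_0=\int_IU_a$. Moving a front changes the mass in proportion to its jump. Therefore $U_y\in\cX$ exactly when
\begin{equation}\label{mass}
\sum_{k=1}^n\varrho^{1-k}(y_k-y_{-k}-2a_k)=0 .
\end{equation}

We now linearize at $U=U_y$. Write $\phi_j=\phi(\cdot-\ell y_j)$, $S_j=K_0*\phi_j$ and $\langle f\rangle_j=\int\phi_jf$. Differentiating $H_0(U)=h+qG_y$ gives $H_0'(U)U=\sum_j\phi_j/S_j$. The linearized operator $\A$ is thus
\begin{equation}\label{lin}
\A(Uw)=\big(U(w-\mathcal Vw)'\big)',\qquad \mathcal Vw=\sum_jK_0*(\phi_jw/S_j).
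\end{equation}
Since $K_0$ is even and different fronts are out of range of each other,
\begin{equation}\label{avg}
\langle w-\mathcal Vw\rangle_j=0\qquad\text{for all }w\text{ and }j.
\end{equation}

The operator $\A$ is not self-adjoint. The next lemma takes the place of an energy argument.

\begin{lemma}\label{L:phase}
Let $U$ be a positive $C^1$ function on $[0,\infty)$ that is constant for large $x$. Let $\Re\lambda\ge0$ and $\lambda\ne0$. Then $(Ug')'=\lambda Ug$ has a unique decaying solution with $g(0)=1$. If $\lambda$ is real, then $g>0$. If $\Im\lambda>0$, then
\[
\Im\int_0^rUg\dd x<0\qquad\text{for every }r>0 .
\]
\end{lemma}

\begin{proof}
A nonzero decaying solution is a multiple of $e^{-\sqrt\lambda x}$ for large $x$, and it satisfies
\begin{equation}\label{weyl}
-Ug'\bar g=\int_x^\infty U\big(|g'|^2+\lambda|g|^2\big)\ne0 .
\end{equation}
So $g$ has no zeros, which proves the first two claims.

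Let $\Im\lambda>0$ and write $g=|g|e^{-i\theta}$ with $\theta(0)=0$. The imaginary part of \eqref{weyl} gives $\theta'>0$. Let $T(x)=\int_x^\infty Ug=-Ug'/\lambda$. Dividing \eqref{weyl} by $\lambda|g|$ shows that $Te^{i\theta}$ has positive real part and negative imaginary part. Since $T'e^{i\theta}=-U|g|$ is real,
\[
\big(\Im(Te^{i\theta})\big)'=\theta'\,\Re(Te^{i\theta})>0 .
\]
Now $(\Im T)'=U|g|\sin\theta$. At any local minimum $x>0$ of $\Im T$ we therefore have $\theta(x)\in2\pi\mathbb Z$, and so $\Im T(x)=\Im(Te^{i\theta})(x)>\Im T(0)$. Also $\Im T(\infty)=0>\Im T(0)$. It follows that $\Im T(r)>\Im T(0)$ for all $r>0$, which is the claim.
\end{proof}

\begin{lemma}\label{L:spec}
Fix $n$ and $q$. If $\sigma$ is small enough and $\ell$ is large enough, the following holds for all admissible $y$. Zero is a semisimple eigenvalue of $\A$, its eigenspace is spanned by the functions $\partial U_y/\partial y_j$, and the rest of the spectrum lies in $\Re\lambda<0$.
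\end{lemma}

\begin{proof}
The resolvent is compact, so the spectrum consists of eigenvalues.

\step1 \emph{The kernel.} If $\A(Uw)=0$, then $w-\mathcal Vw$ is constant, and it is zero by \eqref{avg}. With $d=w/S_j$ on $\supp\phi_j$ we get
\[
0=\big\langle\bar d\,(w-\mathcal Vw)\big\rangle_j=\frac12\iint K_0(x-x')\phi_j(x)\phi_j(x')\,|d(x)-d(x')|^2\dd x\dd x' .
\]
So $d$ is a constant $d_j$ on each $\supp\phi_j$, and $w=\mathcal Vw=\sum_jd_jS_j$. Finally $\partial U_y/\partial y_j=\pm q\ell US_j$.

\step2 \emph{Reformulation.} If the lemma fails, there are $\lambda$ with $\Re\lambda\ge0$ and functions $w\neq0$ and $\eta$ such that
\begin{equation}\label{eta}
(U\eta')'=Uw,\qquad w=\lambda\eta+\mathcal Vw,\qquad \langle\eta\rangle_j=0\ \text{ for all }j .
\end{equation}
Indeed, for an eigenfunction $Uw$ with $\lambda\ne0$ take $\eta=(w-\mathcal Vw)/\lambda$. For a Jordan chain $\A(U\tilde w)=Uw$, $\A(Uw)=0$, take $\lambda=0$ and $\eta=\tilde w-\mathcal V\tilde w$. In both cases $\lambda Uw=(U(w-\mathcal Vw)')'$. Testing this equation with $\bar w$, and \eqref{eta} with $\bar\eta$, gives
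\begin{equation}\label{energy}
\int U\big(|w'|^2+\lambda|w|^2\big)=\int U(\mathcal Vw)'\bar w',\qquad
\int U\big(|\eta'|^2+\lambda|\eta|^2\big)=-\int U(\mathcal Vw)\bar\eta .
\end{equation}
If $w$ vanished on every $\supp\phi_j$, then $\mathcal Vw=0$, and hence $\eta=0$ and $w=0$. So we may normalize the maximum of $|w|$ over these supports to be $1$.

\step3 \emph{Bounds.} Suppose that such solutions exist along a sequence with $\sigma\to0$ and $\ell\to\infty$. The functions $U$ and $1/U$ are uniformly bounded. So are $\mathcal Vw$ and $(\mathcal Vw)'$, which are supported within distance $r_0+1$ of the fronts. On that set $|\eta|\le C\|\eta'\|_2$, because $\langle\eta\rangle_j=0$. Since $\Re\lambda\ge0$, the identities \eqref{energy} give
\[
\|w'\|_2^2+|\lambda|\,\|w\|_2^2\le C,\qquad \|\eta'\|_2^2+|\lambda|\,\|\eta\|_2^2\le C .
\]
The inequality $1\le\|w\|_\infty^2\le C\|w\|_2(\|w\|_2+\|w'\|_2)$ now shows that $\lambda$ is bounded.

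\step4 \emph{The limit.} Move the origin to a front at which $|w|$ attains the value $1$, and pass to a subsequence. The oscillation of $w$ on the support of the corresponding $\phi_j$ is $O(\sqrt\sigma)$. Hence $\mathcal Vw\to cK_0$ locally uniformly, with $c\neq0$. Also $U$ tends to a positive $C^1$ function $U_*$ that is constant on each side of $[-r_0,r_0]$. The limits of $\lambda$ and $\eta$, denoted by the same letters, satisfy
\[
(U_*\eta')'-\lambda U_*\eta=cU_*K_0\ \text{ on }\R,\qquad\eta(0)=0,\qquad\eta',\ \lambda\eta\in L^2(\R).
\]
If $\lambda=0$, then $\eta'$ vanishes outside $[-r_0,r_0]$. This gives $\int U_*K_0=0$, which is false.

If $\lambda\ne0$, we may assume $\Im\lambda\ge0$ by conjugation. Let $g$ be the solution from Lemma~\ref{L:phase} on each of the two half-lines, with $g(0)=1$. Test the equation with $g$. Since $\eta(0)=0$, we obtain
\[
0=\int_\R U_*K_0g\dd x=\int_0^\infty\omega_0(r)\int_{-r}^rU_*g\dd x\dd r .
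\]
By Lemma~\ref{L:phase} the right-hand side is positive if $\lambda$ is real, and has negative imaginary part otherwise. This contradiction proves the lemma.
\end{proof}

\section{Motion of the fronts}\label{S:motion}

For $\ep>0$ the fronts move slowly. We use the persistence theorem for a normally attracting manifold of equilibria. It is due to Fenichel \cite{Fen79} in finite dimensions; for semilinear parabolic equations see \cite[Chapter~9]{Henry} and \cite{BLZ}.

\begin{theorem}[slow manifolds]\label{T:slow}
Consider $u_t=\mathcal F(u,\ep)=-Au+f(u,\ep)$, where $A$ is sectorial on a Hilbert space $\mathcal H$ and $f:\mathcal H^\gamma\times\R\to\mathcal H$ is smooth, $\gamma<1$. Let $y\mapsto U_y$ be a smooth embedding of a finite-dimensional manifold $\cO$ into the steady states for $\ep=0$. Assume that each linearization has a semisimple eigenvalue $0$ whose eigenspace is the tangent space, and that the rest of its spectrum lies in $\Re\lambda<0$. Let $\cO'\Subset\cO$ be open. Then for small $\ep$ there are embeddings $y\mapsto U^\ep_y$ of $\cO'$ and vector fields $Y^\ep$ on $\cO'$, of class $C^3$ in $(y,\ep)$ and with $U^0_y=U_y$, such that:
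\begin{enumerate}
\item $U^\ep_{y(t)}$ is a solution whenever $\dot y=\ep Y^\ep(y)$.
\item $(\partial_yU_y)Y^0-\partial_\ep\mathcal F(U_y,0)$ lies in the range of the linearization at $U_y$.
\item Nearby solutions have the form $U^\ep_{y(t)}+v(t)$ with $\|v(t)\|\le Ce^{-ct}\|v(0)\|$ and $|\dot y-\ep Y^\ep(y)|\le C\|v\|$, as long as $y(t)\in\cO'$.
\end{enumerate}
If a compact group of isometries commutes with the equation and preserves the manifold, the construction can be made equivariant.
\end{theorem}

By Lemma~\ref{L:spec} the theorem applies on $\cX$, with $\cO$ the set of admissible $y$ that satisfy \eqref{mass}. The group consists of the reflection $x\mapsto-x$ and, in the periodic case, the translations. As coordinates on $\cO$ we use
\[
\bar y_k=\tfrac12(y_k-y_{-k})\quad(2\le k\le n),\qquad o_k=\tfrac12(y_k+y_{-k})\quad(1\le k\le n).
\]
The reflection acts by $o\mapsto-o$. Translations add a constant to all $o_k$.

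Let $W$ be the odd primitive of $K_1$. Let $\nu=0$ in the periodic case and $\nu=1$ otherwise. Define
\begin{equation}\label{V}
V_j(y)=\sum_{k=1}^n\big[W(y_j-y_{-k})-W(y_j-y_k)\big]-\nu|y_j|\,\mathbf 1_{|j|=n},\qquad \xi_j=\mu_{|j|}-V_j .
\end{equation}
The \emph{front system} is the following equation on the set $y_1-y_{-1}=2a_1$:
\begin{equation}\label{front}
\dot y_{\pm1}=-\frac{\xi_1-\xi_{-1}}{2a_1},\qquad
\dot y_{\pm k}=-\frac{\xi_{\pm k}-\xi_{\pm(k-1)}}{y_{\pm k}-y_{\pm(k-1)}}\qquad(2\le k\le n).
\end{equation}

\begin{lemma}\label{L:front}
Fix $n$, $\omega_1$ and the $\mu_k$. If the walls are present, shift $\mu_n$ in \eqref{Heps} by a constant that depends only on $\omega_1$ and the boundary condition. Choose first $q$ large, then $\sigma$ small and $\ell$ large, and then $\ep>0$ small. Then, in the coordinates $(\bar y,o)$, the field $(\ell/q)Y^\ep$ is as close as we wish to \eqref{front}, in $C^2$ on a given compact set of admissible configurations.
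\end{lemma}

\begin{proof}
It suffices to consider $Y=Y^0$.

\step1 Let $Z$ be a primitive of $\partial_\ep\K[U]$ at $\ep=0$, so that $\partial_\ep\mathcal F=-(UZ')'$. By part 2 of Theorem~\ref{T:slow} and by \eqref{lin}, there is a function $w$ such that $\chi=w-\mathcal Vw-Z$ satisfies
\begin{equation}\label{chi}
(U\chi')'=\sum_jY_j\,\partial_{y_j}U,\qquad\langle\chi\rangle_j=-\langle Z\rangle_j .
\end{equation}
The second equation follows from \eqref{avg}. All fronts lie in the region where \eqref{drift} holds, and there $Z$ has three parts.

The shifts $\mu_k$ contribute $-q\ell\sum_j\mu_{|j|}K_0*(\phi_j/S_j)$. The average of this at front $j$ is $-q\ell\mu_{|j|}$.

The tail contributes $qK_1(\cdot/\ell)*G_y$. Its average at front $j$, divided by $q\ell$, tends to the sum in \eqref{V} in $C^2$ as $\ell\to\infty$, uniformly in $\sigma\le1$.

The walls contribute the primitive of $b$ for $K=K_1(\cdot/\ell)$. The fronts with $|j|<n$ are farther than $R$ from the walls and do not feel it. At the fronts $\pm n$, both $\delta/\ell$ and $(2\delta-R)/\ell$ lie in the interval \eqref{K1}. So the average there is $q\ell(\mathrm{const}-|y_{\pm n}|)$, and the constant is absorbed by the shift of $\mu_n$.

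Altogether $\langle\chi\rangle_j=q\ell\,(\xi_j+o(1))$ in $C^2$.

\step2 By \eqref{chi}, the function $U\chi'$ is constant between neighbouring fronts. We write this constant as $qF$. If there are walls, $F=0$ outside the outermost fronts. Across front $j$ we have $(U\chi')'=-\ell Y_jU'$. Hence $U\chi'$ passes monotonically from $qF_{\rm left}$ to $qF_{\rm right}$, and
\begin{equation}\label{stefan}
\frac\ell q\,Y_j=-\frac{F_{\rm right}-F_{\rm left}}{U_{\rm right}-U_{\rm left}} .
\end{equation}
Consider neighbouring fronts $i$ and $j$, with $y_i<y_j$ and density $\rho$ between them. Integrating $\chi'$ gives
\[
\langle\chi\rangle_j-\langle\chi\rangle_i=q\ell\,(y_j-y_i)F/\rho+E .
\]
Here $E$ is a linear combination of the values of $F$, with coefficients that are independent of $y$ and bounded uniformly in $\sigma$ and $\ell$. The same holds for the outer gap in the periodic case. Dividing by $q\ell$ and solving this linear system, we find
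\begin{equation}\label{flux}
F=\rho\,\frac{\xi_j-\xi_i}{y_j-y_i}+o(1)\qquad\text{in $C^2$ as }\ell\to\infty .
\end{equation}

\step3 Insert \eqref{flux} into \eqref{stefan}. At each front the density on the inner side is $\varrho$ times the density on the outer side. As $q\to\infty$ we have $\varrho\to\infty$, so only the flux on the inner side survives, and \eqref{mass} becomes $y_1-y_{-1}=2a_1$. The limit is \eqref{front}.
\end{proof}

\section{Prescribed dynamics}\label{S:design}

We now fix $\M$, $X$ and $\tau$. A compact invariant manifold of a vector field is called \emph{$2$-normally attracting} if the linearized flow, acting as $\mathcal T_t$ on the tangent bundle and as $\mathcal N_t$ on the normal bundle, satisfies $\|\mathcal N_t\|\,\|\mathcal T_t^{-1}\|^i\le Ce^{-ct}$ at each point, for $i=0,1,2$ and $t\ge0$.

\begin{definition}\label{D:real}
A vector field on an open subset of a Euclidean space \emph{realizes} $X$ if it has a $2$-normally attracting invariant manifold, the image of a $C^2$ embedding of $\M$, on which it induces $c\tilde X$ with $c>0$ and $\|\tilde X-X\|_{C^1}<\tau$.
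\end{definition}

Such a manifold is asymptotically stable. Under a $C^2$-small perturbation of the vector field it persists, remains $2$-normally attracting and moves little in $C^2$ \cite{Fen71}, \cite[Theorem~4.1]{HPS}. Realizing $X$ is therefore an open condition in the $C^2$ topology on a compact neighbourhood of the manifold. We use this repeatedly. In this section $\partial$ denotes the time derivative.

\begin{lemma}\label{L:scalar}
There are an integer $d$ and a polynomial $F$ such that $\partial^dv=F(v,\partial v,\dots,\partial^{d-1}v)$, viewed as a vector field on $\R^d$, realizes $X$.
\end{lemma}

\begin{proof}
Let $d=2\dim\M+1$. Takens \cite[Theorem~3]{Takens} proved that, for a generic vector field $\tilde X$ and a generic function $f$ on $\M$, the map $\Phi=(f,\tilde Xf,\dots,\tilde X^{d-1}f)$ embeds $\M$ in $\R^d$. We take such a smooth pair with $\|\tilde X-X\|_{C^1}<\tau$. Choose a smooth $F_0$ with $F_0\circ\Phi=\tilde X^df$. For $F=F_0$ the manifold $\Phi(\M)$ is invariant and carries the flow of $\tilde X$.

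To make it attracting we use the Gramian feedback of linear control theory \cite{Cheng}. Linearize along the orbit through $\Phi(\zeta)$, and add a control $k(t)$ to the right-hand side. The result is a scalar linear equation of order $d$, which is controllable on $[0,1]$. Its quotient by the tangent bundle is therefore controllable too. In an orthonormal frame of the normal bundle we write this quotient as $\dot e=A(t)e+b(t)k$, and we denote its propagator by $\Psi(t,s)$. For $c_*>0$ the operator
\[
P(\zeta)=\int_0^1e^{-2c_*s}\,\Psi(0,s)b(s)b(s)^T\Psi(0,s)^T\dd s
\]
on the normal space is positive definite and smooth in $\zeta$. Along orbits it satisfies
\[
\dot P\ge AP+PA^T+2c_*P-bb^T .
\]
With $k=-b^TP^{-1}e$ this gives $\partial(e^TP^{-1}e)\le-2c_*\,e^TP^{-1}e$.

At the point $\Phi(\zeta)+e$ of a tubular neighbourhood we now set $F=F_0-b^TP^{-1}e$. The flow on $\Phi(\M)$ is unchanged, and the normal contraction rate is at least $c_*$. For large $c_*$ the equation realizes $X$. Finally we approximate $F$ in $C^2$ by a polynomial.
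\end{proof}

Next we pass to systems in which information travels outward along a single chain. Put $\Delta_k=a_k-a_{k-1}$, and let $\gamma_k=1/\Delta_k$ for $2\le k<n$ and $\gamma_n=(n+\nu)/\Delta_n$. A \emph{chain system} is a system of the form
\begin{equation}\label{chain}
\dot z_2=-\gamma_2z_2+\sum_{j=3}^nf_j(z_j),\qquad
\dot z_k=-z_{k-1}-\gamma_kz_k+\sum_{j>k}c_{kj}z_j\quad(3\le k\le n),
\end{equation}
with smooth functions $f_j$ and real constants $c_{kj}$.

\begin{lemma}\label{L:chain}
For some $n$ there is a chain system that realizes $X$.
\end{lemma}

\begin{proof}
\step1 Let $v=z_n$. The equations with $k\ge3$ give $z_k=(-1)^{n-k}P_k(\partial)v$, where $P_n=1$ and
\[
P_{k-1}=(\partial+\gamma_k)P_k-\sum_{j>k}(-1)^{j-k}c_{kj}P_j .
\]
Thus $P_k$ is monic of degree $n-k$, and its second coefficient is $\gamma_{k+1}+\dots+\gamma_n$. The $P_j$ with $j>k$ span all polynomials of degree less than $n-k$. So all further coefficients of all $P_k$ can be prescribed by choosing the $c_{kj}$. Linear terms in the $f_j$ play the same role in the first equation. Hence every equation
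\begin{equation}\label{poly}
P_1(\partial)v=\sum_{j=3}^ng_j\big(P_j(\partial)v\big),
\end{equation}
with smooth $g_j$ and with the two leading coefficients of each $P_k$ as above, becomes a chain system after a linear change of variables.

\step2 Every polynomial is a linear combination of powers of linear forms. So the polynomial $F$ of Lemma~\ref{L:scalar} is a sum of finitely many functions, say $J$, each depending on one linear form. Let $n=d+J+3$, and consider
\begin{equation}\label{filter}
(1+\theta\partial)^{J+2}\partial^dv=F(v,\dots,\partial^{d-1}v).
\end{equation}
The variables $v_i=(1+\theta\partial)^i\partial^dv$ satisfy $\theta\dot v_i=v_{i+1}-v_i$ for $0\le i\le J+1$, where $v_{J+2}=F$. For small $\theta>0$ this is a fast--slow system. Its critical manifold $v_0=\dots=v_{J+1}=F$ is attracting, and its reduced equation is that of Lemma~\ref{L:scalar}. By the finite-dimensional case of Theorem~\ref{T:slow}, the flow on the slow manifold realizes $X$. The slow manifold itself attracts at a rate of order $1/\theta$. So \eqref{filter} realizes $X$ for small $\theta$.

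We fix such a $\theta$ and rescale time. Then \eqref{filter} takes the form
\begin{equation}\label{ridge}
\partial^d(\partial+c)^{J+2}v=\sum_{j=3}^{J+2}G_j\big(l_j(\partial)v\big),\qquad c=\frac{\gamma_2+\dots+\gamma_n}{J+2},
\end{equation}
with smooth functions $G_j$ and polynomials $l_j$ of degree less than $d$.

\step3 Take $P_1=\partial^d(\partial+c)^{J+2}$, which has the required two leading coefficients. For $3\le j\le J+2$ we have $n-j\ge d+1$, so we may take
\[
P_j=\partial^{n-j}+(\gamma_{j+1}+\dots+\gamma_n)\partial^{n-j-1}+\Gamma l_j,\qquad g_j(s)=G_j(s/\Gamma).
\]
Set the other $g_j$ to zero. In the coordinates $(v,\dots,\partial^{n-2}v)$, equation \eqref{poly} converges to \eqref{ridge} in $C^2$ on compact sets as $\Gamma\to\infty$. It therefore realizes $X$ for large $\Gamma$.
\end{proof}

It remains to produce a chain system from a nonnegative tail $\omega_1$, and to control perturbations that are not symmetric. Let $Q_*$ be the matrix of the linear system
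\begin{equation}\label{odd}
\begin{gathered}
\dot o_1=\frac{o_n-o_1}{a_1},\qquad \dot o_k=\frac{o_{k-1}-o_k}{\Delta_k}\quad(1<k<n),\\
\dot o_n=\frac1{\Delta_n}\Big[\sum_{i<n}(o_i-o_n)+(o_{n-1}-o_n)-\nu o_n\Big].
\end{gathered}
\end{equation}
It is irreducible and has nonnegative off-diagonal entries. Its row sums are zero, except for the last, which is $-\nu/\Delta_n$. By the Perron--Frobenius theorem, its spectrum lies in $\Re\lambda<0$ if $\nu=1$. If $\nu=0$, the same is true on the quotient by the constant vectors.

\begin{lemma}\label{L:kernel}
Fix a chain system and a closed ball of values of $z$. For large $\Lambda$ put $s_k=\Lambda^{k-2n}$, and consider the symmetric configurations
\[
y_{\pm k}=\pm(a_k+s_kz_k),\qquad z_1=0 .
\]
There are $\omega_1\ge0$ and $\mu_k$, depending on $\Lambda$ and satisfying the requirements of Section~\ref{S:terrace}, such that as $\Lambda\to\infty$:
\begin{enumerate}
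\item the restriction of \eqref{front} to these configurations converges to \eqref{chain} in $C^2$ on the ball;
\item the derivative $\partial\dot o/\partial o$ of \eqref{front} at these configurations converges uniformly to $Q_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
On symmetric configurations
\[
\dot z_k=\frac{V_k-V_{k-1}-\mu_k+\mu_{k-1}}{s_k\,(\Delta_k+O(s_n))},
\]
and $s_n\to0$. We call $(V_k-V_{k-1})/(s_k\Delta_k)$ \emph{row $k$}. The $\mu_k$ allow us to add any constant to each row. It therefore suffices to show that the rows converge to the right-hand sides of \eqref{chain} up to constants. We write $\simeq$ for equality up to a constant, and $\Pi_k=\sum_{i\le k}(y_i-y_{-i})$.

We build $\omega_1$ as a sum of nonnegative pieces, whose contributions to $V_j$ add. A \emph{bump of mass $m$ at $\rho$} is a smooth nonnegative function with support in $(\rho-1,\rho+1)$ and integral $m$. Its contribution to $W(r)$ equals $mr$ for $|r|\le\rho-1$ and is constant for $r\ge\rho+1$.

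\step1 \emph{The walls.} Place a bump of mass $1$ at $3.9\,a_n$. It adds $\Pi_n$ to every $V_j$, and so it does not affect \eqref{front}. All other pieces will be supported in $(0,2a_n)$, so \eqref{K1} holds.

\step2 \emph{Outward coupling.} For $2\le k<n$ place a bump of mass $m_k=\Lambda\Delta_{k+1}/2$ at $\frac52a_k$. The fronts with $|j|\le k$ are within its range of each other, and no other two fronts are. Up to constants, it adds $m_k\Pi_k$ to $V_j$ for $|j|\le k$, and nothing for $|j|>k$. It therefore enters only row $k+1$, where it gives
\[
-\frac{\Lambda}{s_{k+1}}\sum_{i\le k}s_iz_i=-z_k+O(1/\Lambda).
\]

\step3 \emph{Damping.} Place a bump of mass $1$ at $a_n$. Within its range are all pairs with $|i|,|j|<n$, and the pairs $(n,i)$ and $(-n,-i)$ with $1\le i<n$. Together with the wall term in \eqref{V} it contributes
\begin{equation}\label{damp}
V_i\simeq\Pi_{n-1}+y_n-y_i\quad(1\le i<n),\qquad V_n\simeq-\sum_{i=1}^{n-1}(y_n-y_i)-\nu y_n ,
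\end{equation}
and the mirror images of these expressions for negative indices. In row $k$ this gives $-\gamma_kz_k+O(1/\Lambda)$, for every $k$.

\step4 \emph{Inward feedback.} Let $2\le k<j\le n$. Consider a piece of mass $m=O(s_k/s_j)$ with support within distance $a_{j-1}+1$ of $a_j$. For $1\le i<j$ it contributes
\[
V_i\simeq m\Pi_{j-1}+T_i,\qquad T_i=W(y_j+y_i)+W(y_j-y_i),
\]
where $W$ now belongs to this piece. For each of the pieces below, the contribution to every $V_i$ varies by $O(ms_j)=O(s_k)$, in $C^2$ as a function of $z$. Hence the piece contributes $O(1/\Lambda)$ to the rows $i>k$. To a row $i\le k$ it contributes $(T_i-T_{i-1})/(s_i\Delta_i)$.

For the linear terms let $c>0$ and $m=c\Delta_ks_k/s_j$. A bump of mass $m$ at $a_j-\frac12(a_k+a_{k-1})$ gives
\[
T_i\simeq0\quad(i<k),\qquad T_k\simeq m(y_j-y_k).
\]
A bump of mass $m$ at $a_j+\frac12(a_k+a_{k-1})$ gives
\[
T_i\simeq2my_j\quad(i<k),\qquad T_k\simeq m(y_j-y_k).
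\]
Neither enters a row $i<k$. In row $k$ the first gives $cz_j+O(1/\Lambda)$ and the second gives $-cz_j+O(1/\Lambda)$. So we obtain linear terms of either sign in every row, including row $2$.

For the nonlinear terms let $k=2$. On the relevant interval write $f_j''=\psi_+-\psi_-$, with $\psi_\pm\ge0$ smooth and compactly supported. Let $\Psi_\pm''=-\psi_\pm$, with $\Psi_\pm$ constant for large arguments. Add the two pieces
\[
\frac{\Delta_2s_2}{s_j^2}\,\psi_\pm\Big(\frac{r-r_\pm}{s_j}\Big),\qquad r_-=a_j-a_2,\quad r_+=a_j+a_1 .
\]
They have masses $m_\pm=O(s_2/s_j)$, and for them $W(r_\pm+s_j\zeta)\simeq\Delta_2s_2\Psi_\pm(\zeta)$. The piece at $r_-$ gives
\[
T_1\simeq0,\qquad T_2\simeq\Delta_2s_2\,\Psi_-(z_j-z_2s_2/s_j).
\]
The piece at $r_+$ gives
\[
T_1\simeq\Delta_2s_2\,\Psi_+(z_j)+m_+(y_j-y_1),\qquad T_2\simeq m_+(y_j-y_2).
\]
Together they contribute $\Psi_-(z_j)-\Psi_+(z_j)+O(1/\Lambda)$ to row $2$. This differs from $f_j(z_j)$ by an affine function, which we remove with a linear term and with the $\mu_k$. Part 1 is proved.

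\step5 \emph{Asymmetric perturbations.} The quantities $\Pi_k$ do not depend on $o$. So the pieces of Steps 1 and 2 do not contribute to $\partial V_j/\partial o$. The pieces of Step 4 have mass $O(1/\Lambda)$, and they contribute $O(1/\Lambda)$. The numerators in \eqref{front} are $O(s_n)$ at the symmetric configurations, so the terms that arise from differentiating the denominators tend to zero. What remains comes from \eqref{damp}, and it is exactly \eqref{odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{L:chain} gives $n$ and a chain system that realizes $X$. Apply Lemma~\ref{L:kernel} on a ball that contains the invariant manifold in its interior. For large $\Lambda$ the front system realizes $X$ on the set $o=0$. Moreover $\partial\dot o/\partial o$ is then so close to $Q_*$ that a fixed quadratic Lyapunov function of $Q_*$ decreases strictly for it as well. In the periodic case we work modulo constant vectors. This fixes $\omega_1$ and the $\mu_k$.

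Both properties are open in $C^2$ among equivariant vector fields. By Lemmas~\ref{L:spec} and~\ref{L:front} we can choose $q$, $\sigma$, $\ell$ and $\ep>0$ so that $(\ell/q)Y^\ep$ has them too. We take $\ep$ so small that part 1 of the theorem holds for $\omega=\omega_\ep$. Part 2 holds for $H=H_\ep$.

Let $\iota:\M\to\{o=0\}$ be the embedding given by Definition~\ref{D:real}, and put $\mathcal J(\zeta)=U^\ep_{\iota(\zeta)}$. These functions are even by equivariance. They are positive because they are uniformly close to the $U_y$. Part 3 now follows from part 1 of Theorem~\ref{T:slow}.

Near $\iota(\M)$ the variable $o$ decays exponentially under $Y^\ep$, modulo constants in the periodic case. The variable $\bar y$ obeys the equation on $\{o=0\}$, up to a forcing bounded by a multiple of this decaying quantity. An asymptotically stable compact set continues to attract under a small forcing that tends to zero. Hence $\iota(\M)$, or the set of its translates, is asymptotically stable for $Y^\ep$. By part 3 of Theorem~\ref{T:slow}, the same argument applies to all nearby solutions of \eqref{model}. This proves part 4.
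\end{proof}

\section{Conclusions}\label{S:concl}

Symmetric attraction and conservation of mass do not force an adhesive population to settle. With a nonlinear adhesion function, a single aggregate can change its shape periodically or chaotically for all time, under each of the boundary conditions considered here. The absence of a variational structure noted in \cite{HB} is therefore real, and no other energy can repair it. A convergence theorem for \eqref{model} must use more than $\omega\ge0$ and the smoothness, monotonicity and saturation of $H$.

The oscillations do not need an unusual kernel at short range. Lemma~\ref{L:spec} holds for every attractive $\omega_0$, and the dynamics is produced by a tail of arbitrarily small weight. The mechanism can be read from \eqref{stefan} and \eqref{V}. The pull of a front is set by the jump in $H(u)$, while its resistance to motion is set by the jump in $u$. These two jumps are proportional only when $H$ is affine.

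Our construction has limits. The function $H$ and the tail of $\omega$ are designed for the target flow, the density contrast is large, and the motion is slow. The tail is not monotone. We do not know whether oscillations can occur when $\omega$ is nonincreasing, or for a particular law such as $H(u)=u/(1+u)$. The reduction of Sections~\ref{S:terrace} and~\ref{S:motion} does not use the special form of the tail, and it may help with the first of these questions.

\end{document}
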